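# A short proof that Golse–Perthame regularity implies finite entropy production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamy, Lorent and Peng proved that a bounded weak solution of $u_t+a(u)_x=0$ satisfying the Golse–Perthame regularity estimate has finite entropy production, provided that $a$ is $C^1$ and strictly convex and that $a''$ is locally doubling. We give a short elementary proof, based on the fact that the relevant commutator is linear in the flux. The proof works for every convex flux, so it also answers their question of whether the doubling assumption can be removed. One further integration by parts gives the optimal constant.

## 1. Introduction

Let $a:\mathbb R\to\mathbb R$ be convex, so that $a''$ is a nonnegative Radon measure. Let $\Omega=(0,T)\times\mathbb R$, and let $u\in L^\infty(\Omega)$ solve

$$
\partial_tu+\partial_x[a(u)]=0\qquad\text{in }\mathcal D'(\Omega). \tag{1}
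$$

Put $I=[\operatorname{ess\,inf}u,\operatorname{ess\,sup}u]$, and take a Borel representative of $u$ with values in $I$. For $\eta\in C^2(\mathbb R)$ and a primitive $q$ of $\eta'a'$, the *entropy production* is the distribution

$$
\mu_\eta=\partial_t[\eta(u)]+\partial_x[q(u)].
$$

The solution has *finite entropy production* if every $\mu_\eta$ is a measure of finite total variation on $(0,T)\times(-R,R)$ for every $R>0$.

The Golse–Perthame cost is

$$
\Delta(v,w)=\int_{[v,w]}(v-s)(s-w)\,a''(ds),
$$

where $[v,w]$ is the segment between $v$ and $w$, in either order. For an open set $U\subset\Omega$, let

$$
D(U)=\limsup_{h\to0}\frac1{|h|}\iint_U\Delta\big(u(t,x),u(t,x+h)\big)\,dx\,dt .
$$

### Known results

For strictly convex $a\in C^1$, finite entropy production implies $D(U)<\infty$ for all $U\Subset\Omega$. This is the estimate of Golse and Perthame [5, proof of Theorem 4.1], in the form recorded in [7]. The main theorem of Lamy, Lorent and Peng is the converse.

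**Theorem A** ([7, Theorem 1.2]). *Let $a\in C^1$ be strictly convex, with $a''$ locally doubling. If $D\big((0,T)\times(-R,R)\big)<\infty$ for all $R>0$, then $u$ has finite entropy production.*

Their proof gives the estimate

$$
|\mu_\eta|(U)\le C\,\sup_I|\eta''|\;D(U), \tag{2}
$$

with $C$ depending on the doubling constant. They also prove (2) with an absolute constant when $a\in C^2$ is strictly convex and $u$ is already known to have finite entropy production [7, Theorem 1.1]. That second proof uses Marconi's rectifiability theorem [9] and a covering argument. They leave open whether Theorem A holds without the doubling assumption.

The rectifiability theorem has recently been extended in [1], where the entropy productions are again assumed to be measures. I know of no other proof of Theorem A and of no earlier answer to the question.

### What is new

**Theorem 1.** *Let $a$ be any convex function, let $u\in L^\infty(\Omega)$ solve (1), and let $U\subset\Omega$ be open with $D(U)<\infty$. Then, for every $\eta\in C^2(\mathbb R)$, the distribution $\mu_\eta$ is a finite measure on $U$, and (2) holds with an absolute constant $C$.*

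Taking $U=(0,T)\times(-R,R)$ gives Theorem A, without the assumptions of doubling, strict convexity or $C^1$ regularity. Theorem 1 also contains [7, Theorem 1.1]. Its complete proof is in Section 2 and uses no result from the papers cited.

Section 3 is a complement, not needed for Theorem 1, which identifies the best constant.

**Theorem 2.** *In Theorem 1 one can take $C=\frac12$. This constant is optimal for every convex flux that is not affine.*

### Method and credit

As in [7], we mollify the equation and estimate the product of $\partial_xu_\varepsilon$ with the commutator $a(u)_\varepsilon-a(u_\varepsilon)$. This scheme goes back to Constantin, E and Titi [3]. It was used for Burgers' equation by De Lellis and Ignat [4]; see also [2].

The simplification is in the estimate of this product. In [7] the two factors are bounded separately and then recombined by Young's inequality, using a family of auxiliary convex functions and their Legendre transforms. The result is a larger cost $\widehat\Delta(v,w)$ that involves $a''$ outside $[v,w]$. Doubling is then used to return to $\Delta$.

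Here we observe that both the commutator and $\Delta$ are linear in $a$. It therefore suffices to estimate the product for the functions $(v-s)_+$, and for these it comes down to the inequality

$$
\min(P,N)\,|P_x-N_x|\le N|P_x|+P|N_x|\qquad (P,N\ge0).
$$

This replaces all the steps just listed. Decomposing a convex function into the functions $(v-s)_+$ is classical for entropies [6, 8]; we apply it to the flux.

## 2. Proof of Theorem 1

Fix $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$, and let $\rho_\varepsilon(x)=\varepsilon^{-1}\rho(x/\varepsilon)$. Write $f_\varepsilon=\rho_\varepsilon*f$ for convolution in $x$ only. Set

$$
r_\varepsilon=a(u)_\varepsilon-a(u_\varepsilon),\qquad
E_\varepsilon(t,x)=\iint|\rho_\varepsilon'(y)|\,\rho_\varepsilon(z)\,\Delta\big(u(t,x-y),u(t,x-z)\big)\,dy\,dz .
$$

**Lemma.** *At every point of $\Omega$ we have $|r_\varepsilon\,\partial_xu_\varepsilon|\le E_\varepsilon$.*

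*Proof.* For $s\in I$ consider the nonnegative functions

$$
P=\big((u-s)_+\big)_\varepsilon,\qquad N=\big((s-u)_+\big)_\varepsilon .
$$

They satisfy $P-N=u_\varepsilon-s$. By Taylor's formula, $a(v)=\ell(v)+\int_I(v-s)_+\,a''(ds)$ for $v\in I$, with $\ell$ affine. The affine part does not contribute to $r_\varepsilon$, so

$$
r_\varepsilon=\int_I\big(P-(P-N)_+\big)\,a''(ds)=\int_I\min(P,N)\,a''(ds). \tag{3}
$$

Since $\partial_xu_\varepsilon=P_x-N_x$ for every $s$, we obtain

$$
|r_\varepsilon\,\partial_xu_\varepsilon|
=\int_I\min(P,N)\,|P_x-N_x|\,a''(ds)
\le\int_I\big(N|P_x|+P|N_x|\big)\,a''(ds)\le E_\varepsilon. \tag{4}
$$

To check the last inequality, write out the convolutions. With $v=u(t,x-y)$ and $w=u(t,x-z)$,

$$
N|P_x|+P|N_x|\le\iint|\rho_\varepsilon'(y)|\,\rho_\varepsilon(z)\,\Big[(v-s)_+(s-w)_++(s-v)_+(w-s)_+\Big]\,dy\,dz .
$$

The bracket equals $(v-s)(s-w)$ if $s$ lies between $v$ and $w$, and vanishes otherwise. Its integral against $a''(ds)$ is therefore $\Delta(v,w)$. $\square$

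*Proof of Theorem 1.* Mollifying (1) gives $\partial_tu_\varepsilon=-\rho_\varepsilon'*a(u)$. Hence $u_\varepsilon$ is Lipschitz in $(t,x)$, after modification on a null set, and

$$
\partial_tu_\varepsilon+\partial_x[a(u_\varepsilon)]=-\partial_xr_\varepsilon .
$$

Multiplying by $\eta'(u_\varepsilon)$ gives

$$
\partial_t[\eta(u_\varepsilon)]+\partial_x[q(u_\varepsilon)]
=-\eta'(u_\varepsilon)\,\partial_xr_\varepsilon
=-\partial_x[\eta'(u_\varepsilon)r_\varepsilon]+\eta''(u_\varepsilon)\,r_\varepsilon\,\partial_xu_\varepsilon. \tag{5}
$$

(If $a$ is not $C^1$, the chain rule $\partial_x[q(u_\varepsilon)]=\eta'(u_\varepsilon)\partial_x[a(u_\varepsilon)]$ follows by writing $q=\eta'a-b$, where $b\in C^1$ and $b'=\eta''a$.)

As $\varepsilon\to0$, we have $u_\varepsilon\to u$ and $r_\varepsilon\to0$ in $L^1_{\rm loc}$, and $u_\varepsilon$ takes values in $I$. So the left side of (5) tends to $\mu_\eta$ in $\mathcal D'(\Omega)$, and $\partial_x[\eta'(u_\varepsilon)r_\varepsilon]$ tends to $0$. Let $\psi\in C_c^\infty(U)$ have support $K$. By the Lemma,

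$$
|\langle\mu_\eta,\psi\rangle|\le\|\psi\|_\infty\,\sup_I|\eta''|\;\limsup_{\varepsilon\to0}\iint_KE_\varepsilon\,dx\,dt. \tag{6}
$$

Let $L>D(U)$. For small $\varepsilon$ and all $|y|,|z|\le\varepsilon$, we have $K-(0,y)\subset U$ and

$$
\iint_K\Delta\big(u(t,x-y),u(t,x-z)\big)\,dx\,dt
\le\iint_U\Delta\big(u(t,x),u(t,x+y-z)\big)\,dx\,dt\le L|y-z| .
$$

Integrating against $|\rho_\varepsilon'(y)|\rho_\varepsilon(z)\,dy\,dz$ and rescaling, we get

$$
\iint_KE_\varepsilon\,dx\,dt\le C_\rho L,\qquad
C_\rho=\iint|\rho'(y)|\,\rho(z)\,|y-z|\,dy\,dz .
$$

Letting $L\downarrow D(U)$ in (6) gives

$$
|\langle\mu_\eta,\psi\rangle|\le C_\rho\sup_I|\eta''|\,D(U)\,\|\psi\|_\infty\qquad\text{for all }\psi\in C_c^\infty(U).
$$

By the Riesz representation theorem, $\mu_\eta$ is a finite measure on $U$, and (2) holds with $C=C_\rho$. $\square$

**Remark.** The sign of $a''$ is not essential. If $a$ is a difference of convex functions, for example any $C^2$ function, then (3) still holds and gives $|r_\varepsilon|\le\int_I\min(P,N)\,|a''|(ds)$. The same proof then gives Theorem 1 with $|a''|$ in place of $a''$ in the definition of $\Delta$.

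## 3. The optimal constant: proof of Theorem 2

**Gaining a factor $\frac12$.** We integrate by parts differently in (5). For $v,s\in I$ let

$$
g(v,s)=\int_0^1\eta'\big(s+\theta(v-s)\big)\,d\theta,
$$

so that $(v-s)g(v,s)=\eta(v)-\eta(s)$. Differentiating these two formulas in $v$ gives

$$
|g_v|\le\tfrac12\sup_I|\eta''|,\qquad \eta'(v)=g+(v-s)g_v .
$$

Let $M=\min(P,N)$, which is Lipschitz in $x$. Considering separately the sets $\{P<N\}$, $\{P>N\}$ and $\{P=N\}$, we find that almost everywhere

$$
M\,\partial_xu_\varepsilon-(u_\varepsilon-s)M_x=M(P_x-N_x)-(P-N)M_x=NP_x-PN_x .
$$

Hence, with $g$ and $g_v$ evaluated at $(u_\varepsilon,s)$,

$$
-\eta'(u_\varepsilon)M_x=-\partial_x(gM)+g_v\,(NP_x-PN_x).
$$

For fixed $\varepsilon$ all terms are bounded uniformly in $s\in I$, so we may integrate against $a''(ds)$. By (3) and the first equality in (5),

$$
\partial_t[\eta(u_\varepsilon)]+\partial_x[q(u_\varepsilon)]
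=-\partial_x\int_I gM\,a''(ds)+\int_I g_v\,(NP_x-PN_x)\,a''(ds).
$$

The first integral is bounded in absolute value by $\sup_I|\eta'|\,r_\varepsilon$, so it tends to $0$ in $L^1_{\rm loc}$. The second is bounded in absolute value by $\frac12\sup_I|\eta''|\,E_\varepsilon$, by the last inequality in (4). Thus (6) holds with an extra factor $\frac12$, and (2) holds with $C=C_\rho/2$.

**Choosing the kernel.** Take $\rho$ even and nonincreasing on $[0,1]$. Since $|y-z|\le1-yz$ on $[-1,1]^2$ and $\int z\rho(z)\,dz=0$, we have

$$
C_\rho\le\int|\rho'|=2\rho(0).
$$

By approximating $\frac12\mathbf 1_{[-1,1]}$, we can make $2\rho(0)$ arbitrarily close to $1$. This proves (2) with $C=\frac12$.

**Optimality.** If $a$ is not affine, choose $\alpha<\beta$ with $\Delta(\alpha,\beta)>0$, and put $\sigma=\frac{a(\beta)-a(\alpha)}{\beta-\alpha}$. Let $u=\alpha$ for $x<\sigma t$ and $u=\beta$ for $x>\sigma t$. This function solves (1), and $D(\Omega)=T\Delta(\alpha,\beta)$.

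For $\eta(v)=v^2/2$ we have $\mu_\eta=c\,\delta(x-\sigma t)$, where

$$
c=\int_\alpha^\beta v\,\big(a'(v)-\sigma\big)\,dv
=\int_\alpha^\beta\Big(v-\frac{\alpha+\beta}2\Big)a'(v)\,dv
=\frac12\int_{[\alpha,\beta]}(\beta-v)(v-\alpha)\,a''(dv)
=\frac12\Delta(\alpha,\beta).
$$

So $|\mu_\eta|(\Omega)=\frac12D(\Omega)>0$, and the constant cannot be lowered. $\square$
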